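# (0,2) Sigma Models from Resolved $A_n$ Singularities with Arbitrary Superpotentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical low energy theory in the Higgs vacua of $A_n$ quiver gauge theories on a two torus with flavour flux and equal D terms. The adjoint superpotentials are arbitrary polynomials, and any set of nodes may be global. The first derivatives of the superpotentials at the flavour mass fix the target space. The second derivatives fix the bundle of left-moving fermions, an extension of the tangent bundle by the cotangent bundle whose class we compute. For large FI terms, and for a range of ranks and fluxes also at zero FI terms, we give a necessary and sufficient condition for this bundle to differ from that of a (2,2) model. A suitable pair of NS branes must cross transversally at the position of the flavours. We also extend the result to D and E quivers.

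## 1 Introduction

Two dimensional (0,2) theories arise on branes at Calabi-Yau fourfold singularities and in F-theory [1]. Kutasov and Lin [2] obtained them from four dimensions, by compactifying on a torus with a magnetic flux and an equal D term for a global symmetry. Tatar [3] translated this construction into D5 branes on holomorphic four-cycles.

Gao and Tatar [4] applied it to the deformed $A_n$ quivers of [5], where a long interval turns a gauge group into a flavour group. For quadratic superpotentials they described the brane configurations which preserve (0,2) supersymmetry. They left general and degenerate superpotentials for future work, and they did not derive the low energy theories.

Here we derive these theories for all polynomial superpotentials $W_i$, in the vacua where the gauge group is completely broken. Let $m$ be the flavour mass.

* The space of vacua depends only on the numbers $W_i'(m)$. On its smooth locus the left-moving fermions take values in an extension of the tangent bundle by the cotangent bundle, with class proportional to
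$$\sum_i W_i''(m)\int_{T^2}dz\wedge \mathrm{ch}_2(E_i),$$
where $E_i$ are the universal gauge bundles (Theorem 1).
* For large FI terms, a sector that is not (2,2) exists exactly when some $W'_{a+1}+\dots+W'_b$ has a simple zero at $m$, with $a<b$ subject to an explicit condition on the ranks (Theorem 4). Corollary 5 proves the same criterion in the background of [4], for a range of ranks and fluxes.
* For generic $m$, and for the degenerate superpotentials at every $m$, the holomorphic data are those of a (2,2) model.

The closest earlier results concern heterotic vortex strings in a single $U(N)$ theory on the plane. Edalati and Tong [6] found their (0,2) worldsheet theories, and Shifman and Yung [7] studied them from the bulk. The idea that an adjoint mass deforms the left-moving fermions of a vortex comes from these papers. In mathematical terms our vacua are quasimaps [8]. For quivers with potentials, Cao and Zhao [9] constructed the self-dual obstruction theory, which plays the role of our complex $K$. The relation between $\mathrm{Tr}\,\Phi^2$ and $\mathrm{ch}_2$ is familiar from Donaldson theory [10]. Extensions of the same shape occur for targets with torsion [11]. To our knowledge, the formula for the extension class and the criterion for quivers are new.

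Section 2 describes the four dimensional theories. In section 3 we reduce them on the torus and compute the left-moving bundle. In section 4 we decide when this bundle is not that of a (2,2) model.

## 2 Deformed $A_n$ singularities

### 2.1 Long intervals

In the IIA picture, $N_i$ D4 branes lie on the $i$-th interval between NS branes. Its length $b_i>0$ is the inverse squared gauge coupling. When an interval is very long, $U(N_i)$ becomes global and its adjoint field is frozen to a mass. We take this mass to be $m\cdot 1$. Unequal masses are treated at the end of section 3.2.

The long intervals cut the quiver into chains which do not interact, so it is enough to study one chain. We label its gauge nodes $1,\dots,r$ and its flavour nodes $0$ and $r+1$. One of the flavour ranks $N_0,N_{r+1}$ may vanish. The two main cases of [4] are:

(a) The last interval is long. There is one chain, with $r=n-1$ and $N_0=0$.

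(b) An interior interval is long. There are two chains, each with flavours at one end.

### 2.2 The superpotential

For $a=0,\dots,r$, let $Q_a$ map node $a$ to node $a+1$, and let $\tilde Q_a$ map back. We write $X=(Q,\tilde Q)$ and $\Phi_i=m+\phi_i$, with $\phi_0=\phi_{r+1}=0$. The superpotential is
$$W=\sum_{i=1}^r\mathrm{Tr}\big(W_i(\Phi_i)+\phi_i\,\mu_i(X)\big),\qquad \mu_i=\tilde Q_iQ_i-Q_{i-1}\tilde Q_{i-1},\tag{1}$$
and its F terms are
$$\mu_i=-W_i'(\Phi_i),\qquad Q_a\phi_a=\phi_{a+1}Q_a,\qquad \phi_a\tilde Q_a=\tilde Q_a\phi_{a+1}.\tag{2}$$

The brane $NS_a$, between nodes $a$ and $a+1$, is the curve $u=\sum_{i\le a}W_i'(v)$. We define
$$\lambda_i=W_i'(m),\quad g_i=W_i''(m),\qquad t_a=\sum_{i=1}^a\lambda_i,\quad s_a=\sum_{i=1}^a g_i .$$
Thus $t_a$ and $s_a$ are the position and the slope of $NS_a$ at $v=m$. The polynomial $W'_{a+1}+\dots+W'_b$ has a simple zero at $m$ exactly when $t_a=t_b$ and $s_a\ne s_b$.

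When $\phi=0$, the F terms allow us to define an endomorphism $U_i$ of each node by
$$U_a=\tilde Q_aQ_a+t_a,\qquad U_{a+1}=Q_a\tilde Q_a+t_a .\tag{3}$$
All the arrows commute with $U$.

## 3 Reduction to two dimensions

We compactify on a torus $\Sigma$ with coordinate $z$. The gauge fields define holomorphic bundles $E_1,\dots,E_r$. The flavour bundles $E_0$ and $E_{r+1}$ are fixed sums of line bundles $L_f$, each with a background D term equal to its flux, as in [2,4]. We write $\mathfrak g=\bigoplus_{i=1}^r\mathrm{End}\,E_i$, and $V$ for the bundle in which $X$ takes values.

The results of this section use only that the arrows come in opposite pairs with moment map $\mu$. They therefore hold for any quiver with flavours.

### 3.1 Vacua

A supersymmetric vacuum consists of holomorphic $X$ and $\Phi$ which satisfy (2) and the D term equations on $\Sigma$. We call it a *Higgs vacuum* if the gauge group is completely broken.

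Let $\zeta_i$ be the FI terms of the gauge nodes, multiplied by the area of $\Sigma$. Call a subsheaf or quotient $E'=(E'_i)$ *flavourless* if it is compatible with all the fields and vanishes on the flavour nodes. Put
$$\delta(E')=\sum_{i=1}^r\big(b_i\deg E_i'+\zeta_i\,\mathrm{rk}\,E_i'\big).$$
A holomorphic solution of (2) is *stable* if

* $\delta<0$ for every nonzero flavourless subbundle, and
* $\delta>0$ for every nonzero flavourless quotient bundle.

We use the Hitchin-Kobayashi correspondence [12], in the relative form where the flavour bundles are held fixed. It states that Higgs vacua modulo gauge transformations correspond one to one to stable solutions modulo complex gauge transformations.

A stable solution has no nonzero holomorphic endomorphism which commutes with the fields and vanishes on the flavour nodes. Indeed, the image would be both a flavourless quotient and a flavourless subsheaf, so it would have $\delta>0$ and $\delta<0$. By (2), $\phi$ is such an endomorphism. Hence every Higgs vacuum has
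$$\Phi_i=m,\qquad \mu_i(X)=-\lambda_i .\tag{4}$$
The space $M$ of Higgs vacua and its $L^2$ Kähler metric thus depend on the superpotentials only through $\lambda$.

Fix the degrees of the $E_i$. When all $\zeta_i$ are large, stability is equivalent to the following condition (compare [8]):

**(I)** There is no nonzero flavourless subsheaf.

To see this, map $E_i$ to a fixed sum of flavour bundles, using all paths of length at most $\sum_jN_j$ that end on a flavour node. The kernel is the largest flavourless subsheaf. The degree of the image is bounded above, so the degree of the kernel is bounded below. A nonzero kernel therefore violates stability at large $\zeta$. If the kernel is zero, the degrees of all subsheaves of $E_i$ are bounded above. The degrees of all quotients are then bounded below, and $\delta>0$ for them at large $\zeta$.

For a chain, (3) shows that the two straight paths suffice. So (I) says that $E_i\to E_0\oplus E_{r+1}$ is injective as a map of sheaves.

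### 3.2 Massless fermions

A four dimensional chiral field $Y$ gives a (0,2) chiral field and a Fermi field, with E term $\bar D Y$ and J term $\partial W/\partial Y$. The vector multiplet gives a (0,2) vector multiplet and the chiral field $A_{\bar z}$.

Around a solution of (4), the quadratic part of (1) is
$$W^{(2)}_g=\sum_i\mathrm{Tr}\Big(\phi_i\,d\mu_i(\delta X)+\tfrac12 g_i\phi_i^2\Big).\tag{5}$$
Let $\rho:\mathfrak g\to V$ be the gauge variation of $X$, and identify $\mathfrak g^*$ with $\mathfrak g$ by the trace. The gauge variation and the Hessian of (5) form a self-dual complex in degrees $-1,0,1,2$:
$$K_g:\quad \mathfrak g\xrightarrow{(\rho,0)}V\oplus\mathfrak g\xrightarrow{\ \mathrm{Hess}\ }V^*\oplus\mathfrak g\xrightarrow{(\rho^t,0)}\mathfrak g,$$
$$\mathrm{Hess}(\delta X,\phi)=(d\mu^t\phi,\ d\mu\,\delta X+g\phi).$$

The fermions are the elements of the Dolbeault complex of $K_g$ on $\Sigma$. Its differential $d$ is made of the linearised gauge transformations and the linearised E and J terms, and the fermion mass operator is $d+d^\dagger$. As in any (0,2) linear model [13], the massless fermions are the cohomology:

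* $\mathbb H^0$ and $\mathbb H^2$ contain the right-movers and their conjugates.
* $\mathbb H^1$ contains the left-movers from Fermi multiplets, together with their conjugates.
* $\mathbb H^{-1}$ and $\mathbb H^3$ contain the gauginos.

Over a family of vacua, the massless fermions couple to the corresponding holomorphic cohomology bundles.

Consider the subcomplex of $K_g$ in degrees $-1,0,1$,
$$C:\quad \mathfrak g\xrightarrow{\rho}V\xrightarrow{d\mu}\mathfrak g .$$
The symplectic form on $V$ makes $C$ self-dual, and identifies the quotient $K_g/C$ with $C[-1]$. This gives
$$0\to C\to K_g\to C[-1]\to0.\tag{6}$$
Stability gives $\mathbb H^{-1}(C)=0$. Serre duality then gives $\mathbb H^2(C)=0$ and $\mathbb H^1(C)=\mathbb H^0(C)^*$. The space $\mathbb H^0(C)$ is the tangent space of $M$.

We call a holomorphic family of Higgs vacua over a connected complex manifold $S$ *regular* if $\dim\mathbb H^0(C)$ is constant. These spaces then form a bundle $\mathcal T$ on $S$, and differentiating the family gives a map $\kappa:TS\to\mathcal T$. The main example is the smooth locus of $M$. There a universal family exists, because stable solutions have no automorphisms, and $\kappa$ is an isomorphism.

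For a bundle $E$ on $S\times\Sigma$, define
$$\eta(E)=\int_\Sigma dz\wedge\mathrm{ch}_2(E)\in H^1(S,\Omega^2_S).$$

**Theorem 1.** *Over a regular family there are no massless gauginos, and the right-movers take values in $\mathcal T\oplus\mathcal T^*$. The left-moving bundle $\mathcal L=\mathbb H^1(K_g)$ is an extension*
$$0\to\mathcal T^*\to\mathcal L\to\mathcal T\to0 .\tag{7}$$
*The pullback of its class along $\kappa$ is, up to a universal nonzero constant,*
$$H=\sum_{i=1}^rW_i''(m)\,\eta(E_i).\tag{8}$$
*If $S$ is compact and $H\neq0$, then $\mathcal L$ is not isomorphic to $\mathcal T\oplus\mathcal T^*$.*

*Proof.* The statements up to (7) follow from the long exact sequence of (6), because $C$ has cohomology only in degrees 0 and 1.

The sequence (6) is split term by term. The splitting fails to commute with the differential only through multiplication by $g$, which maps the lowest term of $C[-1]$ to the highest term of $C$. Let $\pi:S\times\Sigma\to S$ be the projection. The class of (7) is then the composite
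$$\mathcal T\to R\pi_*C\xrightarrow{\ g\ }R\pi_*C[2]\to\mathcal T^*[1].\tag{9}$$

To evaluate it, choose Chern connections $\nabla$ on the $E_i$ over $S\times\Sigma$, with curvatures $R_i$. On the flavour bundles take connections pulled back from $\Sigma$. For a local holomorphic vector field $v$ on $S$, set
$$\sigma(v)=(\iota_vR,\ \nabla_vX)\in\Omega^{0,1}(\mathfrak g)\oplus\Omega^{0,0}(V).$$
This is a Dolbeault cocycle of $C$ on $S\times\Sigma$. Indeed, the Bianchi identity, the holomorphy of $X$ and (4) give respectively
$$\bar\partial\,\iota_vR=0,\qquad \bar\partial\,\nabla_vX+\rho(\iota_vR)=0,\qquad d\mu(\nabla_vX)=0 .$$
On each torus $\sigma(v)$ restricts to the variation $(\delta A_{\bar z},\delta X)$, so it represents $\kappa(v)$.

The middle map of (9) sends $\sigma(v)$ to $g\,\iota_vR$, in the highest term of $C$. Serre duality pairs this with the lowest component of $\sigma(w)$. Up to signs, the pullback of (9) is therefore represented by
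$$(v,w)\mapsto\int_\Sigma dz\wedge\sum_ig_i\,\mathrm{Tr}(\iota_vR_i\wedge\iota_wR_i)=\pm\frac12\,\iota_w\iota_v\int_\Sigma dz\wedge\sum_ig_i\,\mathrm{Tr}(R_i\wedge R_i).$$
The equality uses $\iota_w\iota_vR_i=0$, which holds because $R_i$ has type (1,1). This proves (8).

For the last statement we use a standard dimension count [14]. Suppose that $S$ is compact and $\mathcal L\cong\mathcal T\oplus\mathcal T^*$. In the exact sequence
$$0\to\mathrm{Hom}(\mathcal T,\mathcal T^*)\to\mathrm{Hom}(\mathcal T,\mathcal L)\to\mathrm{Hom}(\mathcal T,\mathcal T),$$
the middle dimension is then the sum of the outer ones, so the last map is onto. The identity of $\mathcal T$ lifts and (7) splits. Since $\Omega_S^2$ is a direct summand of $\Omega_S^1\otimes\Omega_S^1$, this gives $H=0$. ∎

On the smooth locus, the low energy theory is thus the (0,2) sigma model with target $M$ and the bundle determined by (7) and (8). Third and higher derivatives of the $W_i$ do not enter these data.

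*Unequal masses.* For diagonal flavour masses, decompose a Higgs vacuum by the generalised eigenvalues of $\Phi$. Stability excludes flavourless summands, so every eigenvalue is a mass. The block of $K_g$ between two different eigenvalues is acyclic, because the commutator with $\Phi$ is invertible on it. The low energy theory is therefore a product over the masses, and our results apply to each factor.

### 3.3 Theories of (2,2) type

The complex $K_0$ belongs to the linear superpotentials $W_i=\lambda_i\Phi_i$. These are complex FI terms of the $\mathcal N=2$ theory, whose reduction has (2,2) supersymmetry. We say that a family is *of (2,2) type* if $K_g\cong K_0$ over it as self-dual complexes. If the family is regular, then $\mathcal L\cong\mathcal T\oplus\mathcal T^*$.

We say that a regular family is *genuinely (0,2)* if $\mathcal L\not\cong\mathcal T\oplus\mathcal T^*$. This cannot happen in a (2,2) model with Kähler target, with or without a superpotential, because its massless fermions of both chiralities take values in the same bundle.

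**Lemma 2.** *Suppose that $V$ has a holomorphic section $Y$ over $S\times\Sigma$ with $d\mu_i(Y)=g_i\cdot1$ at every gauge node. Then the family is of (2,2) type.*

*Proof.* Define $h(\phi)=\frac12(\phi Y+Y\phi)$, where each $\phi$ acts on the adjacent node. For a component $P_a$ of $Y$ along $\tilde Q_a$, cyclicity of the trace gives
$$\mathrm{Tr}\,(\phi_aP_a+P_a\phi_{a+1})(Q_a\phi_a-\phi_{a+1}Q_a)=\mathrm{Tr}\,P_a(Q_a\phi_a^2-\phi_{a+1}^2Q_a).$$
The same identity holds for components along $Q_a$. Summing over the arrows,
$$\sum_i\mathrm{Tr}\,\phi_i\,d\mu_i(h(\phi))=\frac12\sum_i\mathrm{Tr}\,\phi_i^2\,d\mu_i(Y)=\frac12\sum_ig_i\mathrm{Tr}\,\phi_i^2 .$$
So $W_g^{(2)}=W_0^{(2)}\circ\tau$, where $\tau(\delta X,\phi)=(\delta X+h(\phi),\phi)$. Since $\tau$ fixes the image of $(\rho,0)$, the maps $(1,\tau,(\tau^t)^{-1},1)$ give the required isomorphism. ∎

## 4 (0,2) theories in two dimensions

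### 4.1 A family of vortices

We first construct compact families on which (8) can be evaluated. Let $x=\bigoplus_fx_f$ be a constant solution of (4), with one summand for each flavour and with no nonzero flavourless subrepresentation. Then $\bigoplus_fx_f\otimes L_f$ is a holomorphic solution on $\Sigma$ which satisfies (I).

Suppose that one summand, say $x_1$, has a flavourless quotient $y$ with dimension vector $\beta$. For $D=z_1+\dots+z_k$, replace $x_1\otimes L_1$ by the kernel of
$$x_1\otimes L_1\to y\otimes L_1|_D .$$
Explicitly, let $x'$ be the kernel of $x_1\to y$, and split $x_1=x'\oplus y$ as vector spaces. The new bundle is $x'\otimes L_1\oplus y\otimes L_1(-D)$. The arrows from $y$ to $x'$ are multiplied by the section $\theta_D$ of $\mathcal O(D)$ that vanishes on $D$. We obtain a family over $S=\Sigma^k$ which satisfies (4) and (I).

**Lemma 3.** *Let $k\ge2$ be different from all the numbers $|\deg L_f-\deg L_{f'}|$. If the members of this family are stable, it is regular. It is then genuinely (0,2) whenever $g\cdot\beta\ne0$.*

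*Proof.* The complex $C$ is a direct sum over pairs of flavours $(f,f')$. The terms of each summand are sums of line bundles $L_f^{-1}L_{f'}(pD)$ with $p\in\{-1,0,1\}$. Its differentials are constant matrices times powers of $\theta_D$. It therefore comes from a fixed complex of graded free $\mathbb C[\theta]$-modules.

By the Smith normal form, such a complex is a direct sum of single terms and of two-term pieces with differential $\theta^q$. We check each kind of piece:

* A single term with $p=0$ does not depend on $D$.
* A single term with $p\neq0$ has nonzero degree, so the dimensions of its cohomology groups are fixed by that degree.
* A two-term piece is equivalent to a torsion sheaf of length $qk$.

Hence $\dim\mathbb H^0(C)$ is constant.

Bundles pulled back from $\Sigma$ have $\eta=0$, so $H=(g\cdot\beta)\,\eta(L_1(-D))$. The class of the divisor $z=z_j$ is a nonzero multiple of $\Delta_j=(dz-dz_j)\wedge(d\bar z-d\bar z_j)$. We have $\Delta_j^2=0$ and $dz\wedge c_1(L_1)=0$. Therefore
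$$\eta(L_1(-D))\ \propto\ \sum_{j<l}\int_\Sigma dz\wedge\Delta_j\wedge\Delta_l\ \propto\ \sum_{j<l}dz_j\wedge dz_l\wedge(d\bar z_j-d\bar z_l),\tag{10}$$
with nonzero constants. This is a nonzero constant form on a complex torus, so its class is nonzero. Theorem 1 completes the proof. ∎

### 4.2 General superpotentials

For a chain, define
$$d_a=N_{a+1}-N_a,\qquad c=N_{r+1}-\sum_{a=0}^r\max(d_a,0).$$
We call a pair $0\le a<b\le r$ *available* if $c>0$, or $d_a>0$, or $d_b<0$.

**Theorem 4.** *Let the $W_i$ be arbitrary polynomials and the flavour fluxes arbitrary. In each sector of gauge flux, take the $\zeta_i$ large.*

1. *Some sector contains Higgs vacua if and only if $c\geq0$. Assume this in parts 2 and 3.*
2. *If $W'_{a+1}+\dots+W'_b$ has a simple zero at $m$ for some available pair, then some sector contains a compact genuinely (0,2) family.*
3. *Otherwise every family of Higgs vacua, in every sector, is of (2,2) type.*

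*If no pair at all gives a simple zero, the conclusion of part 3 holds for all ranks and all values of $\zeta$.*

*Proof.* **Necessity in part 1.** We work at the generic point of $\Sigma$. Let $A_i$ and $B_i$ be the kernel and the image of the straight path $E_i\to E_0$. Then $B_{a+1}\subset B_a$ and $\tilde Q_aA_{a+1}\subset A_a$. By (3), $Q_a$ maps $A_a$ into $A_{a+1}$, and by (I) it does so injectively. The numbers
$$n_a=\dim A_{a+1}-\dim A_a,\qquad l_a=\dim B_a-\dim B_{a+1}$$
are thus nonnegative, and $d_a=n_a-l_a$. Since $\sum_an_a=\dim A_{r+1}\le N_{r+1}$, we get $c\ge0$.

If $c=0$, all these inequalities are equalities. Then $n_a=\max(d_a,0)$, $l_a=\max(-d_a,0)$ and $B_{r+1}=0$. By (3), $U$ acts as $t_a$ on $A_{a+1}/Q_aA_a$ and on $B_a/B_{a+1}$. So the generalised eigenbundle $E_i^t$ of $U_i$ with eigenvalue $t$ has
$$\mathrm{rk}\,E_i^t=\sum_{a<i,\ t_a=t}\max(d_a,0)+\sum_{a\ge i,\ t_a=t}\max(-d_a,0).\tag{11}$$

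**Sufficiency in part 1, and part 2.** There are two kinds of constant solution with a single flavour:

* A right string ending on $NS_a$ has dimension one on the nodes $a+1,\dots,r+1$, with $Q_i=1$ and $\tilde Q_i=t_a-t_i$.
* A left string ending on $NS_b$ has dimension one on the nodes $0,\dots,b$, with $\tilde Q_i=1$ and $Q_i=t_b-t_i$.

Both satisfy (4) and have no flavourless subrepresentation. Choose integers $c_a\geq0$ with sum $c$. On each $NS_a$, let $\max(d_a,0)+c_a$ right strings and $\max(-d_a,0)+c_a$ left strings end. Their sum has the prescribed ranks, which proves part 1.

Now let $a<b$ be available, with $t_a=t_b$ and $s_a\ne s_b$. We can choose the $c_a$ so that a right string ends on $NS_a$ or a left string ends on $NS_b$. In the first case $\tilde Q_b=0$ on that string, and in the second case $Q_a=0$. In both cases the nodes $a+1,\dots,b$ of the string form a flavourless quotient. It has $g\cdot\beta=s_b-s_a\neq0$, so Lemma 3 proves part 2.

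**Part 3.** We look for holomorphic maps $P_a:E_{a+1}\to E_a$ and endomorphisms $Z_i$ with
$$P_aQ_a=s_a-Z_a,\qquad Q_aP_a=s_a-Z_{a+1}.\tag{12}$$
These give $P_iQ_i-Q_{i-1}P_{i-1}=g_i$. Lemma 2 then applies to the section $Y$ with $\delta Q=0$ and $\delta\tilde Q=P$.

Suppose first that no pair gives a simple zero, so that $t_a=t_b$ implies $s_a=s_b$. There is then a polynomial $p$ with $p(t_a)=s_a$ for all $a$. Put $q_a(u)=(s_a-p(u))/(u-t_a)$. By (3),
$$Z_i=p(U_i),\qquad P_a=\tilde Q_a\,q_a(U_{a+1})$$
solve (12). This argument makes no use of the ranks or of $\zeta$. It proves the last statement of the theorem, and also part 3 for $c>0$.

Now let $c=0$. By (11) the characteristic polynomial of $U_i$ is the same throughout the family, so the $E_i^t$ are holomorphic bundles on $S\times\Sigma$. On $E_i^t$ let $Z_i$ be the scalar $s_j$, where $j$ is the largest index below $i$ with $t_j=t$. If there is no such index, let $j$ be the smallest index with $t_j=t$. We solve (12) for each eigenvalue $t$.

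If $t\ne t_a$, then $Q_a:E_a^t\to E_{a+1}^t$ is invertible by (3), and $Z_a$ and $Z_{a+1}$ are the same scalar. We take $P_a=(s_a-Z_a)Q_a^{-1}$.

If $t=t_a$, we take $P_a=0$. The second equation in (12) holds by the definition of $Z_{a+1}$. The first one holds if $a$ is the smallest index with $t_a=t$, or if $E_a^t=0$. In the remaining case let $a'<a$ be the preceding index with $t_{a'}=t$. We must show that $s_{a'}=s_a$. By (11) there is an index $b$ with $t_b=t$ such that either $b\le a'$ and $d_b>0$, or $b\ge a$ and $d_b<0$. Each of $a'$ and $a$ is then equal to $b$ or forms an available pair with it. No available pair gives a simple zero, so $s_{a'}=s_b=s_a$. ∎

### 4.3 One long interval

(a) *The last interval is long.* Here $N_0=0$. The condition $c\ge0$ says that the ranks do not decrease towards the flavour node, and then $c=0$. A pair is available exactly when $N_{a+1}>N_a$.

In [4] the gauge nodes have no FI terms, and the flavour bundle is $F=L^{\oplus N_n/2}\oplus(L^{-1})^{\oplus N_n/2}$ with $\deg L=e$. The flavour flux can take over the role of the FI terms.

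**Corollary 5.** *In this background let $e\ge3$ and $N_1\le\dots\le N_{n-1}\le N_n/2$. Let $\zeta_i\ge0$ be arbitrary, for instance zero. A genuinely (0,2) family exists if and only if $W'_{a+1}+\dots+W'_b$ has a simple zero at $m$ for some $0\le a<b\le n-1$ with $N_{a+1}>N_a$. Otherwise all families of Higgs vacua are of (2,2) type.*

*Proof.* Suppose that there is such a pair. Exactly $N_{n-1}$ strings meet the gauge nodes, and we assign all of them to flavours $L$. Take $k=2$ in Lemma 3. Every $E_i$ at a gauge node is then a sum of line bundles of degree at least $e-2>0$, so all its nonzero quotient bundles have positive degree. Together with (I), this gives stability for all $\zeta_i\geq0$.

For the converse, note that $E_0=0$ and that $Q_a$ is invertible on $E_a^t$ unless $t=t_a$. This gives (11) without any use of stability. The proof of part 3 of Theorem 4 then applies unchanged. ∎

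For example, take $n=3$ and $N_1>0$. The condition is that $W_1'$ or $W_1'+W_2'$ has a simple zero at $m$, or that $N_2>N_1$ and $W_2'$ has one.

(b) *An interior interval is long.* The theory is the product of a chain of type (a) and a reflected chain of type (a). The class $H$ is the sum of their classes. Provided both chains have vacua, a genuinely (0,2) family exists exactly when one of them satisfies the criterion. For $n=3$ with the middle interval long and large FI terms, $W_1'$ or $W_3'$ must have a simple zero at $m$.

### 4.4 Quadratic and degenerate superpotentials

We now describe the targets at the two extremes of case (a). We write $F=E_{r+1}$.

*Separated NS branes.* Suppose that the $t_a$ are distinct. This holds for $W_i=\frac12g_i\Phi_i^2+h_i\Phi_i$ with generic $h_i$. The eigenbundle $E_i^{t_a}$ vanishes for $i\le a$. For $i>a$ it maps isomorphically onto $F_a=F^{t_a}$, on which $U=t_a$.

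A solution is therefore an ordered decomposition $F=\bigoplus_aF_a$ with $\mathrm{rk}\,F_a=d_a$, and $E_i=\bigoplus_{a<i}F_a$. The $Q_i$ are injective and the $\tilde Q_i$ are surjective, so it is stable for every $\zeta$. By the Krull-Schmidt theorem, each component of $M$ is a homogeneous space $\mathrm{Aut}\,F/\prod_a\mathrm{Aut}\,F_a$.

For the flux of [4] with $e>0$, write $F_a=L^{\oplus p_a}\oplus(L^{-1})^{\oplus q_a}$. The component then has dimension
$$\sum_{a\ne b}(p_ap_b+q_aq_b+2e\,p_aq_b).$$
By Theorem 4 all these models are of (2,2) type.

*Intersecting NS branes.* Take $W_i=\frac12g_i\Phi_i^2$, $m=0$, equal ranks $N_1=\dots=N_{r+1}=N$, and large $\zeta$. The $Q_i$ are generically invertible, so (4) forces $\tilde Q=0$. Then $M$ is the space of chains of subsheaves $E_1\subset\dots\subset E_r\subset F$, with $E_{a+1}/E_a$ of fixed length $k_a$. This nested Quot scheme is smooth and projective, of dimension $N\sum_ak_a$ [15].

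Here $C$ is the sum of the complex $\bigoplus_i\mathrm{End}\,E_i\to\bigoplus_i\mathrm{Hom}(E_i,E_{i+1})$ and its dual. This map is injective, with torsion cokernel of length $N\sum_ak_a$. Hence $\dim\mathbb H^0(C)=\dim M$ and $\mathcal T=TM$.

Suppose that all $k_a\ge2$, and write $F=L\oplus F'$. Pull $H$ back to $\prod_a\Sigma^{k_a}$ using the family
$$E_i=L(-D_i-\dots-D_r)\oplus F',\qquad \deg D_a=k_a.$$
By (10), the form belonging to two points of $D_a$ appears with coefficient proportional to $g_1+\dots+g_a$. The forms belonging to different pairs of points are independent, so the map $g\mapsto H$ is injective. Every $g\ne0$ therefore gives a genuinely (0,2) sigma model on this compact smooth target.

As a check, take $r=1$, $k_1=1$, $N\geq 2$ and $F$ trivial. Then $M=\Sigma\times\mathbf P^{N-1}$, and $H$ is proportional to $g_1\,dz_1\wedge c_1(\mathcal O(1))$. For $g_1\neq0$ the extension (7) is the sum of the Euler sequence and its dual, so $\mathcal L=\mathcal O(1)^{N}\oplus\mathcal O(-1)^{N}$. This agrees with the heterotic vortex string of [6].

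*Degenerate superpotentials.* Let $W_i=\gamma_i\Phi_i^{p+1}/(p+1)$ with $p\ge2$. Every sum $W'_{a+1}+\dots+W'_b$ is a multiple of $v^p$, so it has no simple zero. By Theorem 4, all families of Higgs vacua are of (2,2) type. This holds for any long intervals, ranks, masses, fluxes and FI terms.

### 4.5 D and E singularities

Let the gauge nodes form any ADE diagram, with flavours attached to any of them. For a positive root $\alpha$, put $W_\alpha'=\sum_i\alpha_iW_i'$.

**Theorem 6.** *If no $W'_\alpha$ has a simple zero at $m$, then every family of Higgs vacua is of (2,2) type, for all ranks, flavours, fluxes and FI terms. If some $W_\alpha'$ has a simple zero at $m$, then for suitable ranks, one flavour and large $\zeta$ there is a compact genuinely (0,2) family.*

*Proof.* Let $\Pi$ be the path algebra of the doubled Dynkin quiver, modulo the relations $\mu+\lambda=0$ without flavours. We use two known facts [16]:

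* $\Pi$ is finite dimensional.
* The dimension vectors of its simple modules are the positive roots with $\lambda\cdot\alpha=0$ that are not sums of two or more such roots.

Suppose that there is no simple zero. Then $g\cdot\dim y=0$ for every simple module $y$. Let $f_y$ be a primitive idempotent belonging to $y$. The vertex idempotent $e_i$ is a sum of conjugates of the $f_y$, with multiplicities $\dim y_i$. Conjugate elements differ by a commutator, so
$$\sum_ig_ie_i\equiv\sum_y(g\cdot\dim y)\,f_y=0\pmod{[\Pi,\Pi]} .$$

Lift this identity to the path algebra and evaluate it on a family of vacua. By (4), each term containing a relation becomes a sum of paths through flavour nodes. Modulo commutators, such a path can be rotated so that it is based at a flavour node, where it has no component on the gauge nodes.

Every commutator of paths is a sum of commutators of a path with a single arrow or a vertex idempotent. The latter have no diagonal components. Taking the diagonal components at the gauge nodes therefore gives $g_i\cdot1=d\mu_i(Y)$, with $Y$ polynomial in the fields. Lemma 2 applies.

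If some $W_\alpha'$ has a simple zero, then some simple module $y$ has $g\cdot\dim y\neq0$. Take the ranks to be $\dim y$, and attach one flavour to a node $i$ with $y_i\ne0$. Choose the arrow from $y_i$ to the flavour to be nonzero, and the opposite arrow to be zero. This solves (4). It has no flavourless subrepresentation, because $y$ is simple, and it has $y$ as a flavourless quotient. Lemma 3 applies. ∎

## 5 Conclusions

We have found the target space and the left-moving bundle in the Higgs vacua of flux compactifications of $A_n$ quivers, for arbitrary polynomial superpotentials and any choice of long intervals. The positions of the NS branes at the flavour mass fix the target, and their slopes fix the bundle. The bundle can differ from that of a (2,2) model only if two NS branes cross transversally there. Theorem 4 and Corollary 5 say exactly which crossings have this effect.

These results concern the classical holomorphic data. Being of (2,2) type does not constrain the Hermitian metric on $\mathcal L$ or the higher derivative terms. We have not treated vacua with unbroken gauge symmetry, nor nonperturbative effects, which may lift some of the families above. The compact models of section 4.4 are a natural setting in which to study those effects.
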